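\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Just take the average:\\
on diffeomorphisms of the interval\\ that are conjugate to all their powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Eynard-Bontemps and Navas proved that every $C^1$ diffeomorphism of the
interval with only parabolic fixed points is a $C^1$ limit of smooth diffeomorphisms that are smoothly
conjugate to all their positive powers. We give a short proof that uses nothing beyond calculus. In a
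suitable chart, the approximating maps and the conjugacies are given by explicit formulas involving
an average of iterates. We also give a short proof of their companion result, that a generic such
diffeomorphism is conjugate to none of its nontrivial powers, and extend it to bi-Lipschitz conjugacies.

\vspace{0.2cm}

\noindent{\bf Keywords:} Interval diffeomorphism, conjugacy, affine group, parabolic fixed point.

\vspace{0.2cm}

\noindent{\bf MSC 2020:} 37C15, 37C85, 37E05.

\section{Introduction}

On the real line, multiplication by $k$ conjugates the unit translation to its $k^{th}$ power. This note
is about how far that example reaches on a compact interval:

\vspace{0.3cm}

\noindent{\bf Question:} Which diffeomorphisms of $[0,1]$ can be $C^1$-approximated by diffeomorphisms
that are smoothly conjugate to all their positive powers?

\vspace{0.3cm}

A hyperbolic fixed point prevents this, since it survives small perturbations and makes the derivatives
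of the iterates (or of their inverses) grow exponentially. Let then $\Diff^1_P([0,1])$ be the space of
orientation-preserving $C^1$ diffeomorphisms of $[0,1]$ whose derivative equals $1$ at every fixed point.
Eynard-Bontemps and Navas showed that there is no other obstruction \cite[Theorem~1]{EN24}.

\begin{thmintro}[Eynard-Bontemps, Navas]
\label{t:main}
Every $f\in\Diff^1_P([0,1])$ is a $C^1$ limit of $C^\infty$ diffeomorphisms $g\in\Diff^1_P([0,1])$ such
that $g$ is $C^\infty$-conjugate to $g^k$ for every integer $k\geq1$.
\end{thmintro}

Their motivation was to decide whether all elements of $\Diff^1_P([0,1])$ are distorted in the group of
$C^1$ diffeomorphisms, a problem still listed as open in \cite{EN26}. Their proof first reduces to smooth
maps with finitely many fixed points and prescribed germs. It then cancels the Mather invariant, following
Bonatti, Crovisier, Vago and Wilkinson \cite{BCVW08}: the invariant is fragmented into small circle
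diffeomorphisms, which are inserted one at a time in distinct fundamental domains. Finally, the conjugacies
are built by induction over the fixed points, using the uniqueness of generating vector fields.

The proof below uses no vector fields, no Mather invariant and no fragmentation. After a cutoff and a change
of coordinates, the map on each relevant interval becomes a diffeomorphism $F$ of $\R$ that equals the unit
translation $T$ outside a compact set. The whole point is then that
\[
H_n^{-1}\,T\,H_n\longrightarrow F,\qquad\mbox{where}\quad H_n:=\frac{\id+F+\cdots+F^{n-1}}{n}.
\]
The coordinates are chosen so that all the resulting maps are infinitely tangent to the identity at the
endpoints. The different intervals can therefore be treated independently.

The ingredients have a history. Averages of iterates were used by Herman \cite{He79} to conjugate circle
diffeomorphisms close to rotations, and Navas \cite{Na14} averages logarithmic derivatives to conjugate
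interval diffeomorphisms close to the identity. Those arguments move the given map towards a model. We need
to move the model towards the given map, which is possible because our averages are bounded independently
of $n$. Our chart is an instance of the flattening trick of Muller and Tsuboi \cite{Mu82,Ts84} (see also
\cite{KK21}). The reduction to a translation near infinity appears, for hyperbolic endpoints, in
\cite{BCVW08}, and the cutoff is the same as in \cite{Fa12,EN24}. Lastly, Proposition~\ref{p:one} below is
close to a special case of a theorem of Farinelli \cite{Fa12}: among diffeomorphisms with $f(x)>x$ on $(0,1)$
and prescribed derivatives at $0$ and $1$, every $C^1$ conjugacy class is dense. Her proof proceeds by
successive small perturbations. We use none of these results.

Theorem~\ref{t:main} has a counterpart, \cite[Theorem~2]{EN24}, stated there for $C^1$ conjugacies. It too
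admits a short proof, which gives slightly more.

\begin{thmintro}
\label{t:generic}
A generic $f\in\Diff^1_P([0,1])$ is not conjugate to any $f^k$, $k\geq2$, by a bi-Lipschitz homeomorphism.
\end{thmintro}

The chart is described in \S\ref{s:chart} and Theorem~\ref{t:main} is proved in \S\ref{s:main}.
Theorem~\ref{t:generic} is proved in \S\ref{s:generic}, which is independent of the rest.

\vspace{0.3cm}

\noindent{\bf Some notation.} We write $\|\cdot\|$ for the supremum norm and $T(t):=t+1$. The $C^1$ topology
on orientation-preserving diffeomorphisms of a compact interval is given by the distance $\|Df-Dg\|$. A
\emph{component} of $f$ is the closure of a maximal open interval without fixed points. A diffeomorphism $f$
of a compact interval is \emph{flat} if it is $C^\infty$ and $f-\id$ vanishes to infinite order at both
endpoints.

\section{Background: a chart that flattens affine maps}
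\label{s:chart}

Fix an increasing $C^\infty$ diffeomorphism $\psi:\R\to(0,1)$ such that, for large $t>0$,
\[
\psi(-t)=1-\psi(t)=\frac{1}{\log\log t}.
\]
For an increasing diffeomorphism $F$ of $\R$, let $\widehat F$ be the map $\psi F\psi^{-1}$, extended to
$[0,1]$ by fixing the endpoints. Let $\cA$ be the group of increasing $C^\infty$ diffeomorphisms of $\R$ that
are affine near $-\infty$ and affine near $+\infty$.

\begin{lem}
\label{l:chart}
The function $\log D\psi$ is Lipschitz on $\R$, and $\widehat F$ is a flat diffeomorphism of $[0,1]$ for
every $F\in\cA$.
\end{lem}

\begin{proof}
For large $t$ we have $D\psi(\pm t)=1/\big(t\log t\,(\log\log t)^2\big)$. Thus $D\log D\psi$ tends to $0$ at
$\pm\infty$, and so it is bounded.

By symmetry, it is enough to study $\widehat F$ near $0$. The function $\theta(x):=e^{-1/x}$, with
$\theta(0):=0$, is $C^\infty$ on $[0,\infty)$ and vanishes to infinite order at $0$. Suppose that
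$F(t)=\lambda t+\mu$ near $-\infty$, so that $\lambda>0$. For small $x>0$ we have
$\psi^{-1}(x)=-\exp(e^{1/x})$, hence
\[
\frac1{\widehat F(x)}=\log\log\big(\lambda\exp(e^{1/x})-\mu\big)=\frac1x+r(x),
\qquad r:=\log\big(1+\theta\cdot\log(\lambda-\mu\,\theta\circ\theta)\big).
\]
The function $r$ is $C^\infty$ up to $0$ and vanishes there to infinite order. The same is then true of
$\widehat F(x)-x=-x^2r(x)/(1+xr(x))$.
\end{proof}

\section{A proof of Theorem \ref{t:main}}
\label{s:main}

Everything reduces to the following statement about a single component.

\begin{prop}
\label{p:one}
If $f\in\Diff^1_P([0,1])$ satisfies $f(x)>x$ on $(0,1)$, then $f$ is a $C^1$ limit of maps $\widehat G$,
where $G=H^{-1}TH$ and $H\in\cA$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:main} assuming Proposition \ref{p:one}]
If $G=H^{-1}TH$ with $H\in\cA$, then the element $t\mapsto H^{-1}(kH(t))$ of $\cA$ conjugates $G$ to $G^k$.
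By Lemma~\ref{l:chart}, the map $\widehat G$ is therefore flat, and it is conjugate to each of its positive
powers by a flat diffeomorphism. It has no interior fixed point.

Now take any $f\in\Diff^1_P([0,1])$ and $\eps>0$. The compact set $\{|Df-1|\geq\eps\}$ contains no fixed
point, so it is covered by the interiors of finitely many components $I_1,\dots,I_m$ of $f$. Identify $I_i$
with $[0,1]$ by an affine map, reversing orientation if $f<\id$ inside $I_i$. This preserves the distance
$\|Df-Dg\|$. Proposition~\ref{p:one} then gives flat diffeomorphisms $g_i$ and $h_{i,k}$ of $I_i$, with
$g_i$ having no interior fixed point, such that
\[
|Dg_i-Df|<\eps\ \mbox{ on } I_i\qquad\mbox{and}\qquad h_{i,k}\,g_i\,h_{i,k}^{-1}=g_i^k\ \mbox{ for all }k\geq1.
\]
Let $g$ (resp.\ $h_k$) be equal to $g_i$ (resp.\ $h_{i,k}$) on each $I_i$ and to the identity elsewhere. By
flatness, these are $C^\infty$ diffeomorphisms of $[0,1]$, and $g\in\Diff^1_P([0,1])$. They satisfy
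$h_k\,g\,h_k^{-1}=g^k$. Since $|Df-1|<\eps$ outside the $I_i$, we also have $\|Dg-Df\|\leq\eps$.
\end{proof}

Let $\cF$ be the set of $F\in\cA$ such that $F(t)>t$ for all $t$ and $F=T$ outside a compact set.
Proposition~\ref{p:one} is the combination of the two statements below, proved in \S\ref{s:cutoff} and
\S\ref{s:average}.

\begin{lem}
\label{l:cutoff}
Every $f$ as in Proposition~\ref{p:one} is a $C^1$ limit of maps $\widehat F$ with $F\in\cF$.
\end{lem}

\begin{prop}
\label{p:average}
Let $F\in\cF$. Then $H_n:=\frac1n\sum_{k=0}^{n-1}F^k$ belongs to $\cA$ and, setting $G_n:=H_n^{-1}TH_n$, the
maps $\widehat G_n$ converge to $\widehat F$ in the $C^1$ topology.
\end{prop}

\subsection{Cutting off: a proof of Lemma \ref{l:cutoff}}
\label{s:cutoff}

Let $0<\eps<\min Df$. The function $u:=\widehat T-f$ and its derivative vanish at $0$ and $1$. Choose
$0<\delta<1/6$ such that $|Du|\leq\eps/8$ outside $[3\delta,1-3\delta]$; there we also have
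$|u|\leq3\delta\eps/8$. Let $\rho:[0,1]\to[0,1]$ be a $C^\infty$ function that equals $1$ on
$[3\delta,1-3\delta]$, vanishes outside $[\delta,1-\delta]$, and satisfies $|D\rho|\leq1/\delta$. Then
$\|D((1-\rho)u)\|\leq\eps/2$.

Next, choose a polynomial $P$ so $C^1$-close to $f$ that $\|D(\rho\,(P-f))\|\leq\eps/2$ and $P(x)>x$ on
$[\delta,1-\delta]$. The $C^\infty$ map
\[
f_1:=(1-\rho)\,\widehat T+\rho P=f+(1-\rho)u+\rho\,(P-f)
\]
equals $\widehat T$ near the endpoints and satisfies $\|Df_1-Df\|\leq\eps$, so it is a diffeomorphism of
$[0,1]$. By convexity, $f_1(x)>x$ on $(0,1)$. Hence $F:=\psi^{-1}f_1\psi$ belongs to $\cF$, and
$\widehat F=f_1$. \qed

\subsection{Averaging: a proof of Proposition \ref{p:average}}
\label{s:average}

Let $K$ be a compact interval outside which $F=T$. As $F-\id$ is bounded below by a positive constant, there
is $N$ such that every orbit of $F$ has at most $N$ points in $K$. The functions $u:=F-T$ and $v:=\log DF$
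are supported in $K$, so at any point each of the sums
\[
F^k-\id-k=\sum_{j=0}^{k-1}u\circ F^j,\qquad
\log DF^k=\sum_{j=0}^{k-1}v\circ F^j,\qquad
\frac{D^2F^k}{DF^k}=\sum_{j=0}^{k-1}(Dv\circ F^j)\,DF^j
\]
has at most $N$ nonzero terms. Bounding them in this order, we find $C\geq1$ such that, for all $k\geq0$,
\[
\|F^k-\id-k\|\leq C,\qquad C^{-1}\leq DF^k\leq C,\qquad\|D^2F^k\|\leq C.
\]
The bounds on the derivatives pass to averages: $C^{-1}\leq DH_n\leq C$ and $\|D^2H_n\|\leq C$. Also, $H_n$
is a translation outside a compact set, because each $F^k$ is. Thus $H_n\in\cA$.

We have $H_n\circ G_n=H_n+1$ by definition, while $H_n\circ F=H_n+(F^n-\id)/n$ by telescoping. Therefore,
\begin{equation}
\label{e:key}
H_n\circ F-H_n\circ G_n=\frac{F^n-\id-n}{n}.
\end{equation}
Since $DH_n\geq C^{-1}$, this gives $\|F-G_n\|\leq C^2/n$. Differentiating \eqref{e:key}, we get
\[
(DH_n\circ G_n)\,(DF-DG_n)=\frac{DF^n-1}{n}+(DH_n\circ G_n-DH_n\circ F)\,DF.
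\]
The right-hand side is bounded by $C/n+C\cdot(C^2/n)\cdot C$, so $\|DF-DG_n\|\leq(C^2+C^5)/n$. As
$DF\geq C^{-1}$, it follows that $\|\log DF-\log DG_n\|\to0$.

It remains to return to the interval. By the chain rule,
\[
(\log D\widehat F-\log D\widehat G_n)\circ\psi
=(\log DF-\log DG_n)+\big((\log D\psi)\circ F-(\log D\psi)\circ G_n\big).
\]
Both terms tend to $0$ uniformly on $\R$, the second because $\log D\psi$ is Lipschitz. Hence
$\widehat G_n\to\widehat F$ in the $C^1$ topology. \qed

\medskip

This completes the proof of Theorem~\ref{t:main}.

\section{A proof of Theorem \ref{t:generic}}
\label{s:generic}

The space $\Diff^1_P([0,1])$ is a Baire space. Indeed, hyperbolic fixed points persist, so it is closed in the
group of orientation-preserving $C^1$ diffeomorphisms, which is complete for the distance
$\|\log Df-\log Dg\|$.

We use the growth of the Lipschitz constants $\Gamma_n(f):=\|Df^n\|$, a quantity studied by Polterovich and
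Sodin \cite{PS04}. Suppose that $hfh^{-1}=f^k$ with $h$ bi-Lipschitz. Then $f^{k^m}=h^mfh^{-m}$ for all $m$, so
$\Gamma_{k^m}(f)\leq L^m\,\Gamma_1(f)$ for any integer $L\geq\mathrm{Lip}(h)\,\mathrm{Lip}(h^{-1})$. It thus
suffices to show that, for all integers $k\geq2$ and $L\geq1$, the open set
\[
U_{k,L}:=\big\{f\in\Diff^1_P([0,1]):\ \Gamma_{k^m}(f)>L^m\,\Gamma_1(f)\ \mbox{ for some }m\geq1\big\}
\]
is dense.

Let $f\in\Diff^1_P([0,1])$ and $0<\eps<1$. Choose $m$ such that $n:=k^m$ satisfies
$(1+\eps)^n>2L^m\,\Gamma_1(f)$, and put $\delta:=(1+\eps)^{-n}/4$. Let $w$ be a continuous function on $[0,1]$
such that $w(0)=0$, $w(1-x)=-w(x)$, $0<w\leq1$ on $(0,1/2)$, and $w=1$ on $[\delta,1/4]$. The map
\[
\varphi(x):=x+\eps\int_0^xw
\]
lies in $\Diff^1_P([0,1])$ and satisfies $x\leq\varphi(x)\leq(1+\eps)x$. The points $\varphi^j(\delta)$,
$0\leq j<n$, hence stay in $[\delta,1/4]$, and $D\varphi^n(\delta)=(1+\eps)^n$.

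Let $g\in\Diff^1_P([0,1])$ consist of an affinely rescaled copy of $\varphi$ on $[0,s]$ and one of $f$ on
$[s,1]$. Since $Df$ is uniformly continuous and $Df(0)=1$, we have $\|Dg-Df\|\leq2\eps$ for small $s>0$.
Moreover, $\Gamma_1(g)\leq2\,\Gamma_1(f)$ and $\Gamma_n(g)\geq(1+\eps)^n>L^m\,\Gamma_1(g)$. Therefore,
$g\in U_{k,L}$. \qed

\section{Some final remarks}

The proof of Theorem~\ref{t:main} applies to all increasing affine maps $A$ of $\R$ at once, through
$A\mapsto\psi H^{-1}AH\psi^{-1}$ on each $I_i$. So each approximating map $g$ is the image of $T$ under a
homomorphism from the orientation-preserving affine group to the group of $C^\infty$ diffeomorphisms of $[0,1]$.

Formula \eqref{e:key} also shows what becomes of the Mather invariant. If $K=[a,b]$, its right-hand side
vanishes outside $[a-n,b]$, so $G_n=F$ there. The correction is thus spread over about $n$ fundamental domains
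and has size $O(1/n)$ on each of them. This is the effect that \cite{BCVW08} and \cite{EN24} obtain by
fragmentation.

\end{document}
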